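\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Valuations and last nonzero digits in several variables]{On $k$-regularity of valuations and last nonzero digits in several variables}
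\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\geq2$ be an integer and let $f$ be a tuple of $p$-adic analytic functions of $r$ variables, one for each prime $p\mid b$. For all $r$, $b$ and $k$ we determine when the $b$-adic valuations and the last nonzero digits of $f(n)$, $n\in\N^r$, form $k$-regular arrays. The case $r=1$ is due to Sobolewski. For $r\geq2$ the answer is no longer governed by the zeros of $f$. For instance, $\nu_p(f(n))$ is regular if and only if $|f|_p$ is comparable to a product of integer powers of distances to rational affine subspaces. Our nonregularity statements survive any change on a set of density zero, and for integer polynomials the classification is decidable. The main tool is a description of all subanalytic subsets of $\Z_p^r$ with finite $p$-kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $k\geq2$ and $r\geq1$, and write $\N=\{0,1,\ldots\}$. An \emph{array} is a function $u$ on $\N^r$. Its \emph{$k$-sections} are the arrays
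$$n\mapsto u(k^tn+a),\qquad t\in\N,\quad a\in\{0,\ldots,k^t-1\}^r,$$
and they form the \emph{$k$-kernel} $\K_k(u)$. The array is \emph{$k$-automatic} if $\K_k(u)$ is finite. An array with values in an abelian group is \emph{$k$-regular} if $\K_k(u)$ lies in a finitely generated group. We omit $k$ when we mean ``for some $k$''. The standard references are \cite{AS92,AS03}.

Valuations are a basic source of regular sequences. Bell \cite{Bel07} proved that, for a polynomial $f\in\Q[X]$, the sequence $(\nu_p(f(n)))_{n\geq0}$ is $p$-regular exactly when all roots of $f$ in $\Z_p$ are rational. Shu and Yao \cite{SY11} extended this to $p$-adic analytic functions. Fibonacci and Lucas sequences were studied by Medina and Rowland \cite{MR15} and, in composite bases, by Murru and Sanna \cite{MS18}.

The most complete results are those of Sobolewski \cite{Sob22}. He considers an arbitrary base $b$ and three functions: the valuation $\nu_b$, the number $\LL_b$ left after removing trailing zeros, and the last $d$ digits $\ell_{b,d}$ of that number. For each of them he classifies $k$-regularity along the values of an analytic function. We quote the part about valuations, leaving out the value of $k$.

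\begin{thm}[Sobolewski \cite{Sob22}]
Let $p_1,\ldots,p_s$ be the prime factors of $b$, and let $f=(f_1,\ldots,f_s)$, where $f_i\colon\Z_{p_i}\to\Q_{p_i}$ is a nonzero analytic function with at least one root. If $s=1$, then $(\nu_b(f(n)))_{n\geq0}$ is regular if and only if all roots of $f$ are rational. If $s\geq2$, it is regular if and only if one rational number is the only root of every $f_i$.
\end{thm}

These results concern one variable, where there are finitely many roots and the function is a monomial times a unit near each of them. For several variables we know only of computations for special polynomials, such as \cite{Shu23}. This leads to the following problem.

\begin{que}\label{que}
Let $f$ be analytic in $r$ variables. For which $k$ are the arrays $\nu_b(f(n))$, $\LL_b(f(n))$ and $\ell_{b,d}(f(n))$ $k$-regular?
\end{que}

One might expect that $\nu_p(f(n))$ is regular whenever the zero set is a finite union of rational affine subspaces. This is false. The polynomials $X^2+Y^2$ and $X^2+Y^4$ vanish in $\Z_3^2$ only at the origin, both to order two, but only the first has a regular $3$-adic valuation.

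We answer Question \ref{que} for all $r$ and $b$. We also show that the nonregular arrays cannot be made regular by changing them on a set of density zero, which strengthens \cite{Sob22} even for $r=1$. Automaticity up to such sets has been studied by Konieczny \cite{Kon22}.

Our main tool, Theorem \ref{thm:structure}, says that a subanalytic set with finite $p$-kernel is described by last nonzero digits of linear polynomials. It is a $p$-adic relative of the theorems stating that smooth real functions computed by finite automata are affine \cite{Ana15,BG20}. Its proof uses local periods and induction on slices, a scheme reminiscent of Muchnik's criterion for Presburger definability \cite{Muc03}.

The results are stated in Section \ref{sec:main}. Sections \ref{sec:automatic} and \ref{sec:basic} collect the tools, and Section \ref{sec:examples} gives applications. Prime power bases are treated in Section \ref{sec:prime}, and the other bases in Section \ref{sec:several}.

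\section{Main results}\label{sec:main}

We follow the notation of \cite{Sob22} where possible. Write $b=b_1\cdots b_s$, where $b_i=p_i^{l_i}$ are powers of distinct primes. Put $\Z_b=\prod_i\Z_{p_i}$ and $\Q_b=\prod_i\Q_{p_i}$, with $\Q$ embedded diagonally. For nonzero $x=(x_1,\ldots,x_s)\in\Q_b$ and $d\geq1$ let
$$\nu_b(x)=\min_i\lfloor\nu_{p_i}(x_i)/l_i\rfloor,\qquad \LL_b(x)=b^{-\nu_b(x)}x,\qquad \ell_{b,d}(x)=\LL_b(x)\bmod b^d.$$
These functions take values in $\Z$, $\Z_b$ and $\Z/b^d\Z$, respectively. In all three arrays of Question \ref{que}, entries with $f(n)=0$ are set to $0$.

Let $\TT_p$ be the algebra of power series over $\Q_p$ in $X=(X_1,\ldots,X_r)$ whose coefficients tend to zero. Let $\A_b$ be the set of tuples $f=(f_1,\ldots,f_s)$ with $0\neq f_i\in\TT_{p_i}$, and let $\PP_b\subset\A_b$ consist of the tuples of polynomials. We view $f$ as a map from $\Z_b^r=\prod_i\Z_{p_i}^r$ to $\Q_b$. Its zero set is $\R_f=\R_{f_1}\times\cdots\times\R_{f_s}$.

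For $f\in\A_p$ and $z\in\Z_p^r$, the \emph{initial form} $\ini_zf$ is the lowest nonzero homogeneous part of $f(z+X)$. Its degree is the \emph{multiplicity} $m_f(z)$. The multiplicity is upper semicontinuous, so it has a finite maximum $M_f$ on $\Z_p^r$.

An array is \emph{almost $k$-regular} (or \emph{almost $k$-automatic}) if it becomes $k$-regular (or $k$-automatic) after a change on a subset of $\N^r$ of density zero, the new values being taken in the same group. It is \emph{strictly $k$-regular} if it is $k$-regular, but not almost $k'$-regular for any $k'$ multiplicatively independent of $k$. Strictly $k$-automatic arrays are defined in the same way.

A \emph{rational flat} is a nonempty affine subspace $V=\{L_1=\cdots=L_c=0\}$, where $c\geq1$ and the $L_j\in\Z[X]$ have degree one. We regard it as a subset of $\Q^r$ or of $\Q_p^r$, as needed. For $x\in\Z_p^r$ put
$$\delta_V(x)=\min_j\nu_p(L_j(x)).$$
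Up to a bounded factor, $p^{-\delta_V(x)}$ is the distance from $x$ to $V$, so the choice of equations will not matter. We call $f\in\A_p$ \emph{split} if there are rational flats $V_1,\ldots,V_h$ and integers $e_1,\ldots,e_h$ such that
\begin{equation}\label{eq:split}
\nu_p(f(x))=\sum_{j=1}^he_j\delta_{V_j}(x)+O(1)\qquad\text{on }\Z_p^r\setminus(V_1\cup\cdots\cup V_h).
\end{equation}
By continuity it suffices to check this on a dense subset. For $r=1$ it says that $\R_f\subset\Q$.

\begin{thm}\label{thm:prime}
Let $b=p^l$ and $f\in\A_p$. The array $(\nu_b(f(n)))_{n\in\N^r}$ is
\begin{enumerate}[label={\textup{(\alph*)}}]
\item periodic if $\R_f=\varnothing$;
\item strictly $p$-regular if $\R_f\neq\varnothing$ and $f$ is split;
\item not almost regular if $f$ is not split.
\end{enumerate}
\end{thm}

When several primes divide $b$, there is room for only one flat.

\begin{thm}\label{thm:several}
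Let $s\geq2$, $f\in\A_b$ and $d\geq1$. Each of the arrays $(\nu_b(f(n)))_{n\in\N^r}$ and $(\ell_{b,d}(f(n)))_{n\in\N^r}$ is
\begin{enumerate}[label={\textup{(\alph*)}}]
\item periodic if $\R_f=\varnothing$;
\item strictly $k$-regular if $\R_f\neq\varnothing$ and there are a rational flat $V$ and positive integers $m_1,\ldots,m_s$ with
\begin{equation}\label{eq:one}
\nu_{p_i}(f_i(x))=m_i\delta_V(x)+O(1)\qquad\text{on }\Z_{p_i}^r\setminus V,\quad i=1,\ldots,s,
\end{equation}
where $k=b_1^{w_1}\cdots b_s^{w_s}$ for any positive integers $w_i$ with $m_1w_1=\cdots=m_sw_s$;
\item not almost regular in all other cases.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:L}
Let $b\geq2$ and $f\in\A_b$. The array $(\LL_b(f(n)))_{n\in\N^r}$ is
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $k$-regular for all $k\geq2$ if $f\in\PP_b$ and $\R_f=\varnothing$;
\item strictly $b$-regular if $f\in\PP_b$, $\R_f\neq\varnothing$, and either $s=1$ and $f$ is split, or $s\geq2$ and \eqref{eq:one} holds with $m_1=\cdots=m_s$;
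\item not almost regular in all other cases.
\end{enumerate}
\end{thm}

It remains to consider $\ell_{p^l,d}$. For $N\geq1$ let $Q_N=p^{N\Z}(1+p^N\Z_p)$, a subgroup of finite index in $\Q_p^\times$. Write $[x]_N=xQ_N$ for $x\in\Q_p$, so that $[0]_N=\{0\}$. A function $\phi$ on a subset of $\Z_p^r$ is \emph{semi-affine} if there are $N$ and polynomials $L_1,\ldots,L_h\in\Z[X]$ of degree one such that $\phi(x)$ depends only on $[L_1(x)]_N,\ldots,[L_h(x)]_N$. Equivalently, $\phi(x)$ depends only on a fixed number of last nonzero digits of the $L_j(x)$ in some base which is a power of $p$. We borrow the name from Leenknegt \cite{Lee11}, but stress that our $L_j$ have integer coefficients.

Let $\lambda$ denote the Carmichael function.

\begin{thm}\label{thm:digits}
Let $b=p^l$, $f\in\A_p$ and $d\geq1$. Let $\phi$ be the restriction of $\ell_{b,d}\circ f$ to $\Z_p^r\setminus\R_f$, and let $\R_f'$ be the set of points having no neighborhood on which $\phi$ is constant. After a suitable change at the zeros of $f$, the array $(\ell_{b,d}(f(n)))_{n\in\N^r}$ is
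\begin{enumerate}[label={\textup{(\alph*)}}]
\item periodic if $\R_f'=\varnothing$;
\item strictly $p$-automatic if $\R_f'\neq\varnothing$ and $\phi$ is semi-affine;
\item not almost automatic if $\phi$ is not semi-affine.
\end{enumerate}
If moreover
\begin{equation}\label{eq:threshold}
M_f<\lcm\bigl(l,\lambda(p^{ld-l+1})\bigr),
\end{equation}
then no change is needed, and the three cases coincide with those of Theorem \ref{thm:prime}.
\end{thm}

The bound \eqref{eq:threshold} is optimal. If $M$ is its right-hand side and $f=p^{l-1}g^M$, then $\phi$ is constant for every $g\in\A_p$. For $g=X_1-\theta$ with $\theta\in\Z_p\setminus\Q$, we have $M_f=M$ and $f$ is not split. This family also explains why we disregard the zeros in Theorem \ref{thm:digits}: the unchanged array records only the solutions of $g(n)=0$, an arbitrary Diophantine equation.

For $r=1$, the function $\phi$ is semi-affine exactly when $\R_f'\subset\Q$, and the four theorems above give \cite[Theorems 2.3--2.8]{Sob22}.

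The prime power case rests on the next result. Sections and kernels of functions on $\Z_p^r$ or $\Z_b^r$ are defined by the same formula as for arrays. Subanalytic sets are recalled in Section \ref{sec:basic}.

\begin{thm}\label{thm:structure}
Let $\phi$ be a function from $\Z_p^r$ to a finite set, with subanalytic fibers. Then $\K_p(\phi)$ is finite if and only if $\phi$ is semi-affine.
\end{thm}

For integer polynomials, all our criteria can be tested.

\begin{thm}\label{thm:decide}
There is an algorithm which, given $b,k,d$ and $f\in\PP_b$ with integer coefficients, decides for each of the three arrays whether it is almost $k$-regular.
\end{thm}

We end this section with two phenomena which do not occur in one variable.

\begin{ex}
Let $f=(XY)^3+p(YZ)^3+p^2(ZX)^3$. The nonzero terms have distinct valuations, so $\nu_p(f(x,y,z))$ is, up to $O(1)$, three times the sum of the two smallest of $\nu_p(x),\nu_p(y),\nu_p(z)$. If $V_1,V_2,V_3$ are the coordinate axes, this reads
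$$\nu_p\circ f=3\delta_{V_1}+3\delta_{V_2}+3\delta_{V_3}-3\delta_{\{0\}}+O(1).$$
Thus $f$ is split, with a negative exponent.
\end{ex}

\begin{ex}
The polynomials $f_\pm=X^2\pm3Y^4$ have the same valuation at every point of $\Z_3^2$, and the same initial form at their only zero. Away from this zero, $\ell_{3,1}\circ f_+$ equals $1$. On the other hand, $\ell_{3,1}(f_-(x,y))=1$ exactly when $\nu_3(x)\leq2\nu_3(y)$. The sections at $a=0$ are described by $\nu_3(x)\leq2\nu_3(y)+t$ and are all different, so $f_-$ falls under case (c). Hence, without \eqref{eq:threshold}, no criterion in terms of zeros, initial forms and absolute values is possible.
\end{ex}

\section{Preliminaries on automatic and regular arrays}\label{sec:automatic}

We use the following standard facts, whose proofs are the same as for $r=1$ (see \cite{AS92}). Periodic arrays are $k$-automatic for all $k$. For $t\geq1$, an array is $k$-regular if and only if it is $k^t$-regular. If $u$ is $k$-regular, then so is $u(\pi n+c)$ for $\pi\geq1$ and $c\in\N^r$, and the image of $u$ under a homomorphism to a finite group is $k$-automatic. These facts carry over to almost regular arrays. Note also that the complement in $\N^r$ of a set of density zero meets every residue class, and so is dense in $\Z_b^r$.

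Let $\phi$ be a locally constant function from a dense open set $U\subset\Z_b^r$ to a finite set. Let $\Sing\phi$ be the set of points of $\Z_b^r$ having no neighborhood $O$ such that $\phi$ is constant on $O\cap U$. It is closed and nowhere dense. We extend $\phi$ to a function $\phi^*$ on $\Z_b^r$, by continuity outside $\Sing\phi$ and by a new symbol $*$ on $\Sing\phi$. This operation commutes with taking sections, since $x\mapsto k^tx+a$ is an open embedding. Two such functions which agree on their common domain have the same extension.

\begin{lem}\label{lem:star}
Suppose that a $k$-automatic array agrees with $\phi$ on $U\cap\N^r$, apart from a set of density zero. Then $\K_k(\phi^*)$ is finite. If $\Sing\phi\neq\varnothing$, then every prime factor of $k$ divides $b$.
\end{lem}

\begin{proof}
If two sections of the automatic array coincide, then the corresponding sections of $\phi$ agree on a dense subset of their common domain, hence on all of it. So $K=\#\K_k(\phi^*)$ is finite.

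Suppose that $k=qk_1$ with a prime $q\nmid b$, and take $t$ with $q^t>K$. Fix $a\in\{0,\ldots,k_1^t-1\}^r$ and put $\psi(x)=\phi^*(k_1^tx+a)$. For a standard basis vector $v$, the functions $\psi(q^tx+jv)$ with $0\leq j\leq K$ are $k$-sections of $\phi^*$, so two of them coincide. As $q$ is a unit in $\Z_b$, it follows that $\psi$ is invariant under translation by $K!\,v$. The closed set $\psi^{-1}(*)$ is therefore invariant under the open subgroup $K!\,\Z_b^r$. Being nowhere dense, it is empty. This holds for all $a$, so $\Sing\phi=\varnothing$.
\end{proof}

All our positive results will come from the next observation.

\begin{lem}\label{lem:criterion}
Let $f\in\A_b$. Suppose that every $k$-section of $f$ has the form $b^cF$ with $c\in\Z$ and $F\in\FF$, where the family $\FF$ gives rise to only finitely many functions $\nu_b\circ F$ and $\ell_{b,d}\circ F$. Then $\nu_b(f(n))$ is $k$-regular and $\ell_{b,d}(f(n))$ is $k$-automatic. If $\FF$ also lies in a finitely generated group, then $\LL_b(f(n))$ is $k$-regular.
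\end{lem}

\begin{proof}
The sections of the three arrays vanish where $F(n)=0$. Elsewhere they equal $c+\nu_b(F(n))$, $\ell_{b,d}(F(n))$ and $b^{-\nu_b(F(n))}F(n)$. Since $\ell_{b,d}\circ F$ determines the zero set of $F$, only finitely many zero sets occur, and the claims follow.
\end{proof}

The following proposition is proved as in \cite{Sob22}.

\begin{prop}\label{prop:easy}
Let $f\in\A_b$.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $\R_f=\varnothing$, then $\nu_b(f(n))$ and $\ell_{b,d}(f(n))$ are periodic. If also $f\in\PP_b$, then $\LL_b(f(n))$ is $k$-regular for all $k$.
\item If $\LL_b(f(n))$ is almost regular, then $f\in\PP_b$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The functions $\nu_b$ and $\ell_{b,d}$ are locally constant on $\Q_b\setminus\{0\}$. By compactness, their compositions with $f$ are periodic modulo a power of $b$. The sections of a polynomial lie in a finitely generated group, so Lemma \ref{lem:criterion} applies with $c=0$.

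(ii) For some $k$ there is a nontrivial integer relation $\sum_j\beta_j\LL_b(f(k^jn))=0$, valid outside a set of density zero. Choose a nonempty open set on which each of the functions $\nu_b(f(k^jx))$ involved has a constant finite value $v_j$. Then $\sum_j\beta_jb^{-v_j}f_i(k^jX)$ vanishes on an open set, hence identically. If $f_i$ has a term of degree $e$, then $k^e$ is a root of the nonzero polynomial $\sum_j\beta_jb^{-v_j}T^j$. This leaves finitely many $e$.
\end{proof}

\section{Basic properties of analytic and semi-affine functions}\label{sec:basic}

We write $|\cdot|$ for the $p$-adic absolute value and for the maximum norm on $\Q_p^r$. The Gauss norm $\|f\|$ of $f\in\TT_p$ is the largest absolute value of a coefficient. It is unchanged by the substitution $X\mapsto z+X$ with $z\in\Z_p^r$. The zero set of $f\in\A_p$ is closed and has Haar measure zero. Hence it is nowhere dense and meets $\N^r$ in a set of density zero. For $0\neq\rho\in\Z_p$ we have
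\begin{equation}\label{eq:initial}
\bigl\|\rho^{-m_f(z)}f(z+\rho X)-\ini_zf\bigr\|\leq|\rho|\,\|f\|.
\end{equation}
If $f$ satisfies \eqref{eq:split}, then
\begin{equation}\label{eq:mult}
m_f(z)=\sum_{j:\,z\in V_j}e_j\qquad(z\in\Z_p^r).
\end{equation}
To see this, take $y\in\Z_p^r$ parallel to no $V_j$ with $(\ini_zf)(y)\neq0$, put $x=z+p^ty$ in \eqref{eq:split}, and let $t\to\infty$.

The first lemma turns approximation in norm into approximation with small relative error.

\begin{lem}\label{lem:relative}
Let $\FF\subset\TT_p$ be totally bounded. Suppose that there are $C>0$ and a finite partition of $\FF$ such that $|F|\leq C|G|$ on $\Z_p^r$ whenever $F,G$ lie in the same class. Then for every $N$ there is a finite partition of $\FF$ such that $|F-G|\leq p^{-N}|G|$ on $\Z_p^r$ whenever $F,G$ lie in the same class.
\end{lem}

\begin{proof}
Fix a class and a member $G_0$. The series $H$ with $|H|=O(|G_0|)$ on $\Z_p^r$ form an ideal containing the class. Every ideal of $\TT_p$ has generators $H_1,\ldots,H_n$ such that each of its elements can be written as $H=\sum_jg_jH_j$ with $\|g_j\|\leq\|H\|$; see \cite[Section 2.3]{Bos14}. Hence $|H(x)|\leq C'\|H\|\,|G_0(x)|$ for all $H$ in the ideal, with $C'$ independent of $H$ and $x$. For $F,G$ in the class this gives $|F(x)-G(x)|\leq CC'\|F-G\|\,|G(x)|$. Now divide the class into finitely many sets of small diameter.
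\end{proof}

We need two facts about flats.

\begin{lem}\label{lem:near}
Let $L_1,\ldots,L_h\in\Z[X]$ have degree one. There is $C_0\in\N$ with the following property. If $x\in\Z_p^r$, $t\in\N$ and $\nu_p(L_i(x))\geq t+C_0$ for all $i$ in a set $I$, then the $L_i$ with $i\in I$ have a common zero $z\equiv x\pmod{p^t}$. If $x$ is rational, then $z$ can be taken rational.
\end{lem}

\begin{proof}
It suffices to treat one set $I$. If the system is inconsistent, then $1$ is a rational combination of the $L_i$, $i\in I$, and the hypothesis fails for large $C_0$. Otherwise $z=x-B\,(L_i(x))_{i\in I}$ is a solution, where $B$ is a rational matrix giving a right inverse of the linear part of the system on its image.
\end{proof}

\begin{lem}\label{lem:flat}
Let $V=\{L_1=\cdots=L_c=0\}$ be a rational flat meeting $\Z_p^r$, and let $f\in\A_p$ satisfy $m_f\geq m$ on $V\cap\Z_p^r$.
\begin{enumerate}[label={\textup{(\roman*)}}]
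\item We have $f=\sum_\alpha g_\alpha L^\alpha$, where $L^\alpha$ runs over the monomials of degree $m$ in the $L_j$ and $g_\alpha\in\TT_p$. If $f$ is a polynomial, the $g_\alpha$ can be taken to be polynomials.
\item If for each $z\in V\cap\Z_p^r$ the form $\ini_zf$ has degree $m$ and vanishes only at vectors parallel to $V$, then $\nu_p\circ f=m\delta_V+O(1)$ near $V$.
\end{enumerate}
\end{lem}

\begin{proof}
An affine automorphism of $\Z_p^r$ gives coordinates $(x',y)$ in which $V=\{y=0\}$. Every monomial of $f$ then has degree at least $m$ in $y$. The coordinates of $y$ are linear combinations of the $L_j$, which proves (i).

For (ii), let $H$ be the part of $f$ of degree $m$ in $y$. Then $H(x',\cdot)$ is the initial form at $(x',0)$. By compactness and homogeneity, $|H(x',y)|$ lies between two positive multiples of $|y|^m$, while $|f-H|=O(|y|^{m+1})$.
\end{proof}

We turn to semi-affine functions. Allowing the $L_j$ to be constant or to have rational coefficients does not change this notion, and $N$ may be replaced by any multiple. In particular, a function of finitely many semi-affine functions is semi-affine. A set is called semi-affine if its indicator function is. We write $L^\circ=L-L(0)$ for the linear part of $L$.

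\begin{lem}\label{lem:semi}
Semi-affine functions on $\Z_p^r$ have finite $p$-kernel. If $L,L'\in\Q[X]$ have degree at most one, then $\{x\in\Z_p^r:|L'(x)|\leq|L(x)|\}$ is semi-affine. In particular, balls and points with rational coordinates are semi-affine.
\end{lem}

\begin{proof}
For the first claim it suffices to consider $[L(x)]_N$ with $L\in\Z[X]$. We have $L(p^tx+a)=p^tL^\circ(x)+L(a)$. If $\nu_p(L(a))\leq t-N$, the section is constant. Otherwise $p^{-t}L(a)$ is a bounded real number in $p^{-N}\Z$, and the section is determined by this number and by $t\bmod N$.

The second claim follows from the equivalence
$$|y|\leq|p^2x|\iff[x+y]_2=[x]_2=[x-y]_2.$$
It is clear for $x=0$, so assume $x=1$. Only the implication from right to left needs proof. Let $1\pm y\in Q_2$. If $\nu_p(y)<0$, then $\nu_p(y)\leq-2$ and $(y+1)/(y-1)\in1+p^2\Z_p$. This gives $-1\in Q_2$, which is false. Thus each of $1\pm y$ is $0$ or $1$ modulo $p^2$. Their sum is $2$, so both are $1$ modulo $p^2$.
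\end{proof}

Finally, a subset of $\Z_p^n$ is \emph{subanalytic}, or \emph{definable}, if it is first-order definable in the ring $\Z_p$ equipped with all power series over $\Z_p$, in any number of variables, whose coefficients tend to zero. By \cite{DD88} this agrees with the geometric definition. A function with finite range is definable if its fibers are. The relation $|x|\leq|y|$ is definable. So is $x\mapsto[x]_N$, since $Q_N$ contains the group of $n$th powers for some $n$. We need just one fact about definable sets.

\begin{thm}[Denef, van den Dries {\cite[3.32]{DD88}}]\label{thm:DD}
Every definable subset of $\Z_p$ is semialgebraic. In particular, it is finite or contains a ball.
\end{thm}

By projecting to the coordinate axes, we see that \emph{every countable definable subset of $\Z_p^r$ is finite}.

\section{Examples and applications}\label{sec:examples}

In two variables the split functions can be listed explicitly.

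\begin{cor}\label{cor:two}
Let $r=2$ and $f\in\A_p$. The array $\nu_p(f(n))$ is regular if and only if $f=gL_1\cdots L_h$, where $h\geq0$, the $L_j\in\Z[X]$ have degree one, and $g\in\A_p$ has finitely many zeros, each of which is rational and has an initial form with no nontrivial zero in $\Q_p^2$.
\end{cor}

\begin{proof}
Such an $f$ is split by Lemma \ref{lem:flat}(ii). Conversely, assume \eqref{eq:split}, with distinct flats which all meet $\Z_p^2$. If $V_j=\{L=0\}$ is a line, then \eqref{eq:mult} shows that $m_f=e_j$ at all but finitely many of its points. So $e_j\geq0$, and $L^{e_j}$ divides $f$ by semicontinuity and Lemma \ref{lem:flat}(i). After removing these factors we are left with a split function $g$ whose flats are points. Near each zero $\theta$, the value $|g(\theta+y)|$ is comparable to $|y|^{m_g(\theta)}$. By \eqref{eq:initial}, the form $\ini_\theta g$ has no nontrivial zero. Now apply Theorem \ref{thm:prime}.
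\end{proof}

This justifies the example in Section \ref{sec:intro}.

\begin{ex}
The form $X^2+Y^2$ has no nontrivial $p$-adic zero unless $p\equiv1\pmod4$, in which case it vanishes on two irrational lines. Hence $\nu_b(m^2+n^2)$ and $\LL_b(m^2+n^2)$ are strictly $b$-regular if $b$ has no prime factor $p\equiv1\pmod4$. For all other $b$ they are not almost regular.
\end{ex}

\begin{cor}
Let $0\neq f\in\Z[X_1,\ldots,X_r]$. The array $\nu_p(f(n))$ is regular for all but finitely many primes $p$ if and only if all irreducible factors of $f$ over $\Q$ have degree one.
\end{cor}

\begin{proof}
A product of linear factors is split for every $p$. Suppose that $f$ has an irreducible factor $g$ of higher degree, which we may assume to involve $X_r$. Substitute integers for the other variables so that $g$ stays nonconstant and squarefree. The resulting polynomial has a simple root in $\Z_p$ for infinitely many $p$. For these $p$, the set $\R_g$ contains the graph of a continuous function on a ball in $\Z_p^{r-1}$. If $f$ were split, finitely many rational hyperplanes would cover this graph, and one of them would contain the graph over a smaller ball. Its equation would then divide $g$, a contradiction.
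\end{proof}

For the Fibonacci numbers, $\nu_b(F_n)$ is $b$-regular for every $b$ by \cite{MS18}. Their differences behave in the opposite way.

\begin{ex}
For no $b\geq2$ is the array $\nu_b(F_m-F_n)$ almost regular. Let $\alpha,\beta$ be the roots of $T^2-T-1$. Choose an even $\pi\geq2$ with $\alpha^\pi\equiv1\pmod{b^2}$ in $\Z[\alpha]$. For a prime $p\mid b$, let $\eta\neq0$ be the $p$-adic logarithm of $\alpha^\pi$. Then $F_{\pi x+j}$ is interpolated by the analytic function
$$g_j(x)=\frac{\alpha^j\exp(\eta x)-\beta^j\exp(-\eta x)}{\alpha-\beta}.$$
We have $g_1(0)=g_2(0)$, $g_2'(0)=3g_1'(0)\neq0$ and $g_1''(0)=g_2''(0)=\eta^2$. Near the origin, the zero set of $g_1(x)-g_2(y)$ is thus the graph of an analytic function with slope $1/3$ at $0$. If finitely many lines covered this graph, we would have $g_1(x)=g_2(x/3)$ near $0$, and so $\eta^2=\eta^2/9$. Hence $g_1(x)-g_2(y)$ has a zero and is not split, for each $p\mid b$. Case (c) of Theorem \ref{thm:prime} or \ref{thm:several} therefore applies to the subarray $\nu_b(F_{\pi m+1}-F_{\pi n+2})$.
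\end{ex}

\section{Proofs for prime power bases}\label{sec:prime}

We first prove Theorem \ref{thm:structure}. The idea is that, near each point, a definable function with finite kernel is invariant either under translations in a rational direction or under dilations with a rational center. Either symmetry removes one variable. We then pass from semi-affine digits to the formula \eqref{eq:split}, prove that this formula implies regularity, and deduce the main theorems.

Let $\phi$ be a definable function from $\Z_p^r$ to a finite set. For $z\in\Z_p^r$ and $t\in\N$, let $z[t]\in\{0,\ldots,p^t-1\}^r$ be the residue of $z$ modulo $p^t$, and put
$$\phi^{z,t}(y)=\phi(z+p^ty)\qquad(y\in\Z_p^r).$$
This is a translate of the section $\phi^{z[t],t}$. Let $G_t(z)\subset\Z_p^r$ be its group of periods. If $w\in G_t(z)$, then $\{\rho\in\Z_p:\rho w\in G_t(z)\}$ is a definable subgroup containing $\Z$. By Theorem \ref{thm:DD} it is open, hence equal to $\Z_p$. So $G_t(z)$ is a $\Z_p$-module.

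If $w\in\Z_p^r$ and $pw\in G_t(z)$, then $w\in G_{t+1}(z)$. Thus the modules $G_t(z)$ increase with $t$, and there is a subspace $W(z)\subset\Q_p^r$ such that
$$G_t(z)=W(z)\cap\Z_p^r\qquad\text{for all large }t.$$
Both the relation $w\in W(z)$ on $\Z_p^r\times\Z_p^r$ and the set $S=\{z:W(z)=0\}$ are definable, because a quantifier over $t$ can be replaced by one over a nonzero scalar in place of $p^t$.

\begin{prop}\label{prop:key}
If $\K_p(\phi)$ is finite, then:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item only finitely many spaces $W(z)$ occur, and each is spanned by rational vectors;
\item $S$ is a finite set of rational points;
\item for each $z\in S$ there are $t$ and $\rho_0$ with $0<|\rho_0|<1$ such that $\phi^{z,t}(\rho_0y)=\phi^{z,t}(y)$ for all $y\in\Z_p^r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Each $W(z)$ is spanned by the periods of a section, so there are finitely many. Fix $z$, and put $W=W(z)$ and $G=W\cap\Z_p^r$. After replacing $\phi$ by a section and $z$ by the corresponding point, we may assume that $G_t(z)=G$ for all $t$. Let $e=\dim W$ and $e'=\dim_\Q(W\cap\Q^r)$.

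Since $G$ is a direct summand of $\Z_p^r$, exactly $p^{te}$ points $a\in\{0,\ldots,p^t-1\}^r$ can be written as
$$a=z+g_a+p^ty_a,\qquad g_a\in G,\quad y_a\in\Z_p^r.$$
For these points $\phi^{a,t}(y)=\phi^{z,t}(y+y_a)$. If $a$ and $a'$ give the same section, then $y_a-y_{a'}\in G$, and hence $a-a'\in W\cap\Q^r$. A coset of $W\cap\Q^r$ projects injectively to some $e'$ coordinates, so it contains at most $p^{te'}$ of our points. Therefore $p^{te}\leq\#\K_p(\phi)\,p^{te'}$ for all $t$. This gives $e\leq e'$, as required.

(ii), (iii) For $z\in S$ let $E(z)$ be the set of $z'$ such that $\phi^{z',t}=\phi^{z,t}$ for some $t$. For fixed $t$, each class modulo $p^t$ contains at most one such $z'$, because $G_t(z)=0$. So $E(z)$ is countable. It is also definable, and therefore finite.

Fix $z\in S$. There is a section $\psi$ with $\phi^{z[t],t}=\psi$ for all $t$ in an infinite set $\Sigma$. Comparing two elements of $\Sigma$, we obtain $T\geq1$ and $c\in\N^r$ with $\psi(p^Tx+c)=\psi(x)$. Put $\theta=c/(1-p^T)$ and $\omega(y)=\psi(\theta+y)$. Then $\omega(p^Ty)=\omega(y)$, and $\omega$ has no nonzero period. For $t\in\Sigma$, the rational point $z_t=z[t]+p^t\theta$ satisfies
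$$\phi^{z_t,\,t+jT}=\omega\qquad(j\in\N).$$
In particular $z_t\in S$. Shrink $\Sigma$ to an infinite subset of one class modulo $T$. Then all $z_t$ lie in a single finite set $E(z_{t_0})$. Since $z_t\to z$, we have $z=z_t$ for some $t\in\Sigma$. Thus $z$ is rational and (iii) holds with $\rho_0=p^T$. Finally, $S$ is now countable and definable, hence finite.
\end{proof}

A \emph{slice} of $\phi$ is its restriction to a hyperplane $x_j=c$ with $c\in\N$, viewed as a function of $r-1$ variables.

\begin{lem}\label{lem:slices}
Suppose that a definable $\phi$ has properties \textup{(i)--(iii)} above. Then there are finitely many slices such that $\phi$ is semi-affine as soon as these slices are.
\end{lem}

\begin{proof}
By compactness and Lemma \ref{lem:semi}, it suffices to treat $\phi$ on some ball $B=z+p^t\Z_p^r$ around each point $z$.

Let $z\notin S$. By (i), for some $t$ there is a rational vector $w\in G_t(z)$ with a coordinate $w_j=1$. Let $c$ be the $j$th coordinate of $z[t]$. Then $\phi(x)=\phi(x-(x_j-c)w)$ on $B$. So $\phi|_B$ is the composition of the slice $x_j=c$ with an affine map defined over $\Q$.

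Let $z\in S$, so that $z$ is rational, and take $t,\rho_0$ as in (iii). Let $\Lambda$ be the definable set of nonzero $\rho\in\Z_p$ with $\phi^{z,t}(\rho y)=\phi^{z,t}(y)$ for all $y$. It is closed under products, and under those quotients which lie in $\Z_p$. It contains the powers of $\rho_0$, hence a ball, hence $1+p^n\Z_p$ for some $n\geq1$. Some power of $\rho_0$ lies in $p^T(1+p^n\Z_p)$ with $T\geq1$, and so $p^T\in\Lambda$. With $N=nT$ we get $Q_N\cap\Z_p\subset\Lambda$. Applying this to $\rho$ or $\rho^{-1}$ gives
\begin{equation}\label{eq:cone}
\phi(z+\rho(x-z))=\phi(x)\qquad\text{if $\rho\in Q_N$ and both points lie in $B$.}
\end{equation}

Cover $B\setminus\{z\}$ by finitely many semi-affine sets on each of which, for some $j$, we have $|x_j-z_j|=|x-z|$ and the class $[x_j-z_j]_N$ is fixed. For such a set, choose $c\in\N$ so that $c-z_j$ lies in this class and in $p^t\Z_p$. Then
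$$x'=z+\frac{c-z_j}{x_j-z_j}(x-z)$$
lies in $B$ and has $j$th coordinate $c$, and $\phi(x')=\phi(x)$ by \eqref{eq:cone}. If $L\in\Z[X]$ has degree one, then $(x_j-z_j)L(x')$ is a polynomial in $x$ of degree at most one with rational coefficients. Hence each class $[L(x')]_{N'}$ is a semi-affine function of $x$. So $\phi$ is semi-affine on our set if the slice $x_j=c$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
One direction is in Lemma \ref{lem:semi}. For the other we use induction on $r$, the case $r=0$ being trivial. A section of the slice $x_j=c$ is the restriction of a section of $\phi$ to one of the finitely many hyperplanes $x_j=\lfloor c/p^t\rfloor$. So if $\K_p(\phi)$ is finite, then all slices have finite kernel and are semi-affine. Proposition \ref{prop:key} and Lemma \ref{lem:slices} finish the proof.
\end{proof}

Now let $\chi$ be a function on $\Q_p^\times$ which is constant on the cosets of some $Q_N$. We say that $\chi$ is \emph{$M$-separating} if, for $c,c'\in\Q_p^\times$ and $m,m'\in\{0,\ldots,M\}$, the identity $\chi(c\rho^m)=\chi(c'\rho^{m'})$ for all $\rho\in\Q_p^\times$ forces $m=m'$.

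There are two examples. First, $\nu_{p^l}\bmod(M+1)$ is $M$-separating, as one sees from $\rho=1$ and $\rho=p^l$. Second, $\ell_{p^l,d}(x)$ determines $\nu_p(x)\bmod l$ and $\LL_p(x)\bmod p^{ld-l+1}$. For this function the identity forces both $l$ and $\lambda(p^{ld-l+1})$ to divide $m-m'$. So $\ell_{p^l,d}$ is $M_f$-separating under \eqref{eq:threshold}.

\begin{prop}\label{prop:necessary}
Let $f\in\A_p$ and let $\chi$ be $M_f$-separating. Then $\Sing(\chi\circ f)=\R_f$. If $\chi\circ f$ is semi-affine on $\Z_p^r\setminus\R_f$, then $f$ is split.
\end{prop}

\begin{proof}
Let $z,y\in\Z_p^r$ with $c'=(\ini_zf)(y)\neq0$, and let $\rho\in\Q_p^\times$. By \eqref{eq:initial},
\begin{equation}\label{eq:ray}
\chi\bigl(f(z+p^{Nn}\rho y)\bigr)=\chi\bigl(c'\rho^{m_f(z)}\bigr)\qquad\text{for large }n.
\end{equation}
If $z\in\R_f$, the right-hand side is not constant in $\rho$. This proves the first claim.

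Suppose that $\chi(f(x))$ depends only on $[L_1(x)]_N,\ldots,[L_h(x)]_N$, where we may use the same $N$ as for $\chi$. Put $M=M_f$. For $I\subset\{1,\ldots,h\}$ let $Z_I\subset\Z_p^r$ be the common zero set of the $L_i$ with $i\in I$. Let $\mu(I)$ be the minimum of $m_f$ on $Z_I$, with $\mu(I)=0$ if $Z_I=\varnothing$. The minimum is attained on a dense subset of $Z_I$, because a partial derivative of $f$ which is not identically zero on $Z_I$ is nonzero on a dense subset. We will prove that
\begin{equation}\label{eq:sum}
\nu_p(f(x))=\sum_{t\geq0}\mu(I_t)+O(1),\qquad I_t=\{i:\nu_p(L_i(x))>t\},
\end{equation}
for all $x$ with $f(x)L_1(x)\cdots L_h(x)\neq0$.

We first choose a line through $x$. For each $z$ there is $y\in\Z_p^r$ at which $\ini_zf$ and all $L_i^\circ$ are nonzero. The coefficient of $T^{m_f(z)}$ in $f(x+Ty)$ is continuous in $x$ and nonzero at $x=z$. By compactness there is a constant $C_1$ such that every $x$ admits $y\in\Z_p^r$ with
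$$f(x+Ty)=\sum_{j\geq0}c_jT^j,\qquad \min_{j\leq M}\nu_p(c_j)\leq C_1,\qquad \nu_p(c_j)\geq-C_1,\qquad \nu_p(L_i^\circ(y))\leq C_1$$
for all $i$ and $j$. Put $\gamma(\tau)=\min_{j\leq M}(\nu_p(c_j)+j\tau)$. Then $\gamma(0)=O(1)$, and $\gamma(\tau)=\nu_p(f(x))$ for large $\tau$. With $C_0$ from Lemma \ref{lem:near}, call $t\in\N$ \emph{ordinary} if:
\begin{enumerate}[label=(\arabic*)]
\item there is $m\leq M$ such that $\nu_p(c_j)+j\tau\geq\nu_p(c_m)+m\tau+N$ for all $j\neq m$ and all real $\tau\in[t,t+N]$;
\item each $\nu_p(L_i(x))$ differs from $t$ by more than $C_0+C_1+2N$.
\end{enumerate}
The number of $t$ which are not ordinary is bounded independently of $x$. This is clear for (2). For (1), note that $\nu_p(c_j)+j\tau\geq\gamma(\tau)+\tau-2C_1$ when $j>M$, and that two of the functions $\nu_p(c_j)+j\tau$ with $j\leq M$ are within $N$ of each other only on an interval of length at most $2N$.

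Let $t$ be ordinary and $I=I_t$. We claim that $m=\mu(I)$. Let $\rho$ satisfy $t\leq\nu_p(\rho)<t+N$. Conditions (1) and (2) give
$$[f(x+\rho y)]_N=[c_m\rho^m]_N,\qquad
[L_i(x+\rho y)]_N=\begin{cases}[\rho L_i^\circ(y)]_N&\text{if }i\in I,\\ [L_i(x)]_N&\text{if }i\notin I.\end{cases}$$
By Lemma \ref{lem:near} and density, there is $z\in Z_I$ with $z\equiv x\pmod{p^t}$ and $m_f(z)=\mu(I)$. Choose $y'$ near $y$ with $[L_i^\circ(y')]_N=[L_i^\circ(y)]_N$ for all $i$ and $c'=(\ini_zf)(y')\neq0$. Then every $L_i$ has the same class at $z+p^{Nn}\rho y'$ as at $x+\rho y$. By \eqref{eq:ray},
$$\chi(c_m\rho^m)=\chi(c'\rho^{\mu(I)}).$$
Our values of $\rho$ represent all cosets of $Q_N$, so $m=\mu(I)$ by separation.

Thus $\gamma(t+1)-\gamma(t)=\mu(I_t)$ for ordinary $t$. For all other $t$ both sides lie in $[0,M]$. Summing over $t$ proves \eqref{eq:sum}.

Since $\mu(\varnothing)=0$, M\"obius inversion gives integers $e_J$ with $\mu(I)=\sum_{\varnothing\neq J\subset I}e_J$ for all $I$. Then \eqref{eq:sum} becomes
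$$\nu_p(f(x))=\sum_{J\neq\varnothing}e_J\min_{i\in J}\nu_p(L_i(x))+O(1).$$
The terms with $Z_J=\varnothing$ are bounded, and the others have the form required in \eqref{eq:split}.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $b=p^l$ and let $f\in\A_p$ be split. Then $\nu_b(f(n))$ is $p$-regular and $\ell_{b,d}(f(n))$ is $p$-automatic for all $d$. If $f\in\PP_p$, then $\LL_b(f(n))$ is $p$-regular.
\end{prop}

\begin{proof}
Write $\delta_j=\delta_{V_j}$ in \eqref{eq:split}. For $t\in\N$ and $a\in\{0,\ldots,p^t-1\}^r$ put
$$c=\sum_je_j\min\{t,\delta_j(a)\},\qquad F=b^{-\lfloor c/l\rfloor}f(p^tX+a).$$
We check the hypotheses of Lemma \ref{lem:criterion} for the family $\FF$ of these $F$. All implied constants will be independent of $t$ and $a$.

First, if $g\in\A_p$ satisfies $m_g\geq m_f$ at all rational points of $\Z_p^r$, then
\begin{equation}\label{eq:schwarz}
\|g(p^tX+a)\|=O(p^{-c}).
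\end{equation}
To prove this, put $J_\tau=\{j:\delta_j(a)>\tau\}$, so that $c=\sum_{0\leq\tau<t}\sum_{j\in J_\tau}e_j$. Let $C_0$ be the constant of Lemma \ref{lem:near} for the equations of all the $V_j$. For all but at most $hC_0$ values of $\tau$, we have $\delta_j(a)\geq\tau+1+C_0$ for every $j\in J_\tau$. There is then a rational point $z\equiv a\pmod{p^{\tau+1}}$ on all $V_j$ with $j\in J_\tau$. It lies on no other $V_j$, so $m_f(z)=\sum_{j\in J_\tau}e_j$ by \eqref{eq:mult}. Moreover,
$$\|g(a+p^{\tau+1}X)\|=\|g(z+p^{\tau+1}X)\|\leq p^{-m_f(z)}\|g(z+p^\tau X)\|=p^{-m_f(z)}\|g(a+p^\tau X)\|.$$
For the remaining $\tau$ the norm does not increase. Multiplying these estimates gives \eqref{eq:schwarz}.

Taking $g=f$, we see that $\FF$ is bounded. Let $E=\sum_j\max\{e_j,0\}$, so that $c\leq Et$. For $t\geq1$, a coefficient of $F$ of degree $n\geq E$ has valuation at least $(n-E)t-O(1)\geq n-O(1)$. As $\Q_p$ is locally compact, $\FF$ is totally bounded.

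Next, write $\delta_j(p^tx+a)=\min\{t,\delta_j(a)\}+q_j(x)$. If $\delta_j(a)<t$, then $q_j=0$. Otherwise $q_j(x)=\min_L\nu_p(L^\circ(x)+p^{-t}L(a))$, where $L$ runs over the equations of $V_j$ and the numbers $p^{-t}L(a)$ are bounded integers. So only finitely many tuples $(q_1,\ldots,q_h)$ occur. Since $\nu_p\circ F=\sum_je_jq_j+O(1)$ on a dense set, Lemma \ref{lem:relative} applies. With $N=ld$ it shows that there are finitely many functions $\nu_b\circ F$ and $\ell_{b,d}\circ F$.

Finally, let $f$ be a polynomial. Write $f=\sum_i\omega_ig_i$, with nonzero $g_i\in\Z[X]$ and with $\omega_i\in\Q_p$ linearly independent over $\Q$. Then $m_{g_i}\geq m_f$ at rational points. By \eqref{eq:schwarz}, the polynomials $b^{-\lfloor c/l\rfloor}g_i(p^tX+a)\in\Z[1/p][X]$ have bounded Gauss norm, and hence bounded denominators. Their degrees are bounded too, so $\FF$ lies in a finitely generated group.
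\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:prime} and \ref{thm:digits}]
Let $\chi$ be constant on the cosets of some $Q_N$, and let $\phi=\chi\circ f$ on $\Z_p^r\setminus\R_f$. Then $\phi^*$ is definable. If $\Sing\phi=\varnothing$, then $\phi^*$ is locally constant, hence periodic and semi-affine. Suppose that $\Sing\phi\neq\varnothing$. If the array $\chi(f(n))$ is almost $k$-automatic, then Lemma \ref{lem:star} and Theorem \ref{thm:structure} show that $k$ is a power of $p$ and that $\phi^*$ is semi-affine. Conversely, a semi-affine $\phi$ extends to a semi-affine function on $\Z_p^r$, whose restriction to $\N^r$ is $p$-automatic by Lemma \ref{lem:semi}.

For $\chi=\ell_{b,d}$ this proves (a)--(c) of Theorem \ref{thm:digits}. Its last assertion follows from Propositions \ref{prop:necessary} and \ref{prop:sufficient}.

In Theorem \ref{thm:prime}, part (a) is Proposition \ref{prop:easy}(i), and regularity in (b) is Proposition \ref{prop:sufficient}. Suppose that $\R_f\neq\varnothing$ and that $\nu_b(f(n))$ is almost $k$-regular. Take $\chi=\nu_b\bmod(M_f+1)$. The first paragraph and Proposition \ref{prop:necessary} show that $k$ is a power of $p$ and that $f$ is split. This gives strictness in (b), and (c).
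\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L} for $s=1$]
The regularity statements are in Propositions \ref{prop:easy}(i) and \ref{prop:sufficient}. Suppose that $\LL_b(f(n))$ is almost $k$-regular. Then $f\in\PP_b$ by Proposition \ref{prop:easy}(ii), and $\ell_{b,d}(f(n))$ is almost $k$-automatic for all $d$. Choose $d$ satisfying \eqref{eq:threshold}. By Theorem \ref{thm:digits}, either $\R_f=\varnothing$, or $f$ is split and $k$ is a power of $p$.
\end{proof}

\section{Proofs for bases with several prime factors}\label{sec:several}

Assume that $s\geq2$. For $x\in\Z_b^r$ we now write $x_i$ for its component in $\Z_{p_i}^r$. We prove regularity first. For the converse we magnify $f$ at a zero and compare it with its initial forms. Definability is not needed here, because the components of a zero can be moved independently of each other.

\begin{prop}\label{prop:several_sufficient}
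Suppose that $\R_f\neq\varnothing$ and that \eqref{eq:one} holds with $V=\{L_1=\cdots=L_c=0\}$. Let $k=b_1^{w_1}\cdots b_s^{w_s}$, where $m_iw_i=D>0$ for all $i$. For each section $f(k^tX+a)$, let $\tau\leq t$ be maximal such that $k^\tau$ divides all $L_j(a)$, and put
$$F=b^{-D\tau}f(k^tX+a).$$
For each $d$, these $F$ give rise to finitely many functions $\nu_b\circ F$ and $\ell_{b,d}\circ F$. If $f\in\PP_b$ and $m_1=\cdots=m_s$, then they lie in a finitely generated group.
\end{prop}

\begin{proof}
Put $\Lambda_j=k^{-\tau}L_j(k^tX+a)\in\Z[X]$ and $\kappa_i=k^{m_i}/b^D$, a unit in $\Z_{p_i}$. By \eqref{eq:mult} and Lemma \ref{lem:flat}(i), we can write $f_i=\sum_\alpha g_{i,\alpha}L^\alpha$ with monomials $L^\alpha$ of degree $m_i$. Together with \eqref{eq:one} this gives
$$F_i=\kappa_i^\tau\sum_\alpha g_{i,\alpha}(k^tX+a)\Lambda^\alpha,\qquad
\nu_{p_i}(F_i(x))=m_i\min_j\nu_{p_i}(\Lambda_j(x))+O(1).$$
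The first expression depends continuously on $\kappa_i^\tau$, $k^t$, $a$ and the coefficients of the $\Lambda_j$, all of which range over compact sets. So the $F_i$ form a totally bounded family. If $f\in\PP_b$ and the $m_i$ are equal, then $\kappa_i=1$ and the $g_{i,\alpha}$ are polynomials, which proves the last claim.

If $\tau=t$, there are finitely many possibilities for the $\Lambda_j$. Lemma \ref{lem:relative}, applied to each component with $N=l_id$, then leaves finitely many functions $\nu_b\circ F$ and $\ell_{b,d}\circ F$.

If $\tau<t$, some $\Lambda_j$ is a nonzero constant modulo $k$. Then $\nu_{p_i}\circ\Lambda_j<\nu_{p_i}(k)$ for some $i$, so $\nu_b\circ F\leq C$ with an integer $C$ independent of $t$ and $a$. Both functions are therefore determined by $F$ modulo $b^{C+d}$. By total boundedness there are finitely many such residues.
\end{proof}

Fix $f\in\A_b$ and an integer $u>\max_iM_{f_i}$. Let $\chi$ be either $\nu_b\bmod u$ or $\ell_{b,1}$. Both are locally constant on $\Q_b\setminus\{0\}$ and invariant under multiplication by $b^u$.

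\begin{lem}\label{lem:sing}
If $g\in\A_b$ and $M_{g_i}<u$ for all $i$, then $\Sing(\chi\circ g)=\R_g$.
\end{lem}

\begin{proof}
Clearly $\Sing(\chi\circ g)\subset\R_g$. Let $z\in\R_g$, fix $i$, and choose $y\in\Z_{p_i}^r$ with $(\ini_{z_i}g_i)(y)\neq0$. Let $x$ be obtained from $z$ by replacing $z_i$ with $z_i+b_i^ny$. For large $n$, the number $\nu_b(g(x))$ equals $nm_{g_i}(z_i)$ plus a constant, so it is not eventually constant modulo $u$. Also, $\ell_{b,1}(g(x))$ is divisible by $b_j$ for $j\neq i$, but not by $b_i$. Hence it takes different values for $i=1$ and $i=2$. For both choices of $\chi$ we get $z\in\Sing(\chi\circ g)$.
\end{proof}

\begin{prop}\label{prop:several_necessary}
Suppose that $\R_f\neq\varnothing$ and that $\chi(f(n))$ is almost $k$-automatic. Then \eqref{eq:one} holds for some $V$ and $m_1,\ldots,m_s$, and a power of $k$ equals $b_1^{w_1}\cdots b_s^{w_s}$ with $m_1w_1=\cdots=m_sw_s>0$. Moreover, $\R_f$ contains a rational point.
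\end{prop}

\begin{proof}
By Lemmas \ref{lem:star} and \ref{lem:sing}, every prime factor of $k$ divides $b$. Passing to a power, we may assume that $k=b_1^{w_1}\cdots b_s^{w_s}$, with $w_i\geq0$ divisible by $u$. The function $(\chi\circ f)^*$ has finite $k$-kernel.

\emph{Step 1: the multiplicities.} Fix $z\in\R_f$, and put
$$m_i=m_{f_i}(z_i),\qquad P_i=\ini_{z_i}f_i,\qquad D=\min_im_iw_i.$$
Write $z=a_t+k^t\xi_t$ with $a_t\in\{0,\ldots,k^t-1\}^r$ and $\xi_t\in\Z_b^r$, and let
\begin{equation}\label{eq:Ft}
F_t=b^{-Dt}f(k^tX+a_t)=b^{-Dt}f(z+k^t(X-\xi_t)).
\end{equation}
As $u\mid D$, each $(\chi\circ F_t)^*$ is a section of $(\chi\circ f)^*$. By compactness and \eqref{eq:initial}, there is an infinite set $\Sigma\subset\N$ along which this section is a fixed function $\psi$, the points $\xi_t$ converge to some $\xi$, and each $F_{t,i}$ converges in $\TT_{p_i}$ to
$$G_i=\begin{cases}
0&\text{if }m_iw_i>D,\\
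\varepsilon_iP_i(X-\xi_i)&\text{if }m_iw_i=D>0,\\
f_i(z_i+\varepsilon_i(X-\xi_i))&\text{if }w_i=0.
\end{cases}$$
Here $\varepsilon_i$ is a unit in $\Z_{p_i}$. Not all $G_i$ vanish, so $G=(G_1,\ldots,G_s)$ is nonzero on a dense open set. On this set $\psi=\chi\circ G$, since $\chi$ is locally constant. Together with Lemma \ref{lem:sing} this gives
\begin{equation}\label{eq:same}
\Sing(\chi\circ G)=\R_{F_t}\qquad(t\in\Sigma).
\end{equation}

If some $G_i$ were zero, membership in the left-hand side would not depend on $x_i$. But the right-hand side is a nonempty product of proper subsets. Hence $m_iw_i=D$ for all $i$, and $D>0$ since $k>1$. We may vary $z_i$ while keeping another component of $z$ fixed. It follows that $m_{f_i}$ has the constant value $m_i$ on $\R_{f_i}$.

\emph{Step 2: the zero set is locally affine.} Lemma \ref{lem:sing} now applies to $G$, so \eqref{eq:same} gives $\R_{G_i}=\R_{F_{t,i}}$ for all $t\in\Sigma$. Each $F_{t,i}$ has multiplicity $m_i$ at all points of this set, and so the limit $G_i$ has multiplicity at least $m_i$ there. Thus the form $P_i$, of degree $m_i$, has multiplicity at least $m_i$ at each of its zeros $w$. This means that $P_i(w+X)=P_i(X)$. The zeros of $P_i$ therefore form a proper linear subspace $W_i\subset\Q_{p_i}^r$, which depends only on $z_i$.

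Since $\xi_{t,i}\in\R_{F_{t,i}}$, we have $\xi_{t,i}\in\xi_i+W_i$ for $t\in\Sigma$. Undoing the substitution in \eqref{eq:Ft}, we find that $\R_{f_i}$ coincides with $z_i+W_i$ on the ball $z_i+k^t\Z_{p_i}^r$.

\emph{Step 3: rationality.} Take $t<t'$ in $\Sigma$. As in \cite[Section 7]{Sob22}, consider the rational point
$$\theta=a_t+\frac{a_t-a_{t'}}{k^{t'-t}-1}.$$
The relation $\xi_{t,i}-\xi_{t',i}\in W_i$ says exactly that $\theta\in z_i+W_i$. All $p_i$ divide $k$, so $\theta\in z+k^t\Z_b^r$, and thus $\theta\in\R_f$. As $z$ is arbitrary and $t$ can be large, rational points are dense in $\R_f$.

Let $V$ be the set of points of $\Q^r$ which lie in $z_i+W_i$ for every $i$. This is a rational flat, and it contains all rational points of $\R_f$ near $z$. Its closure in $\Q_{p_i}^r$ therefore contains an open part of $z_i+W_i$, and so equals $z_i+W_i$. Hence $V=\Q^r\cap(z_i+W_i)$ for each single $i$. So $V$ depends only on $z_1$, and also only on $z_2$. It is therefore independent of $z$.

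We have shown that $\R_{f_i}$ is a nonempty open subset of $V\cap\Z_{p_i}^r$. By analyticity it is the whole of this set. Lemma \ref{lem:flat}(ii) gives \eqref{eq:one} near $V$, and away from $V$ both sides are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:several}]
Part (a) is Proposition \ref{prop:easy}(i). Regularity in (b) follows from Proposition \ref{prop:several_sufficient} and Lemma \ref{lem:criterion}. If one of the two arrays is almost $k'$-regular, then $\chi(f(n))$ is almost $k'$-automatic for the corresponding $\chi$. Proposition \ref{prop:several_necessary} thus gives strictness in (b), and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L} for $s\geq2$]
The regularity statements follow from Propositions \ref{prop:easy}(i) and \ref{prop:several_sufficient} and Lemma \ref{lem:criterion}. Suppose that $\LL_b(f(n))$ is almost $k$-regular. Then $f\in\PP_b$ by Proposition \ref{prop:easy}(ii). Assume that $\R_f\neq\varnothing$. By Proposition \ref{prop:several_necessary}, condition \eqref{eq:one} holds, and we may take $k=b_1^{w_1}\cdots b_s^{w_s}$ with $m_iw_i=D$ for all $i$. It remains to show that the $m_i$ are equal, for then $k$ is a power of $b$. We adapt the argument of \cite[Lemma 7.6]{Sob22}.

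Take a rational $z\in\R_f$ and define $F_t$ by \eqref{eq:Ft}. These tuples belong to the family in Proposition \ref{prop:several_sufficient}. The points $\xi_t$ are rational, bounded, and have bounded denominators. So there is an infinite set of $t$ on which both $\xi_t=\xi$ and the function $\nu_b\circ F_t$ are fixed. By finite generation, one of the corresponding sections $\LL_b(F_t(n))$ is an integer combination of the earlier ones, outside a set of density zero. Cancelling the common power of $b$ and using density, we obtain an identity
$$F_t=\sum_{t'<t}\beta_{t'}F_{t'},\qquad\beta_{t'}\in\Z,$$
where $t'$ runs over our set. The initial form of $F_{t,i}$ at $\xi$ is $\kappa_i^t\ini_zf_i$, where $\kappa_i=k^{m_i}/b^D$. Hence the rational number $\kappa_i$ is a root of a monic integer polynomial, and so it is an integer. This gives $m_iw_j\geq D=m_jw_j$ for all $i,j$, so the $m_i$ are equal.
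\end{proof}

In the last proof, $s=1$ is allowed again.

\begin{proof}[Proof of Theorem \ref{thm:decide}]
The first-order theory of the field $\Q_p$ is decidable, uniformly in $p$ \cite{AK65}. It eliminates quantifiers once predicates for $n$th powers are added \cite{Mac76}, and by decidability this can be done effectively.

Given a set defined without parameters, we can decide whether it is a finite set of rational points, and if so list it. Indeed, each coordinate projection has a quantifier-free description, whose truth value is locally constant away from the roots of the nonzero polynomials appearing in it. A finite projection therefore consists of such roots. It suffices to compute the rational roots and to test whether they exhaust the projection.

Let $s\geq2$. We can decide whether $\R_f$ is empty. If it is not, the only candidate for $V$ is the affine hull of $\R_{f_1}$. We apply the preceding test to its equations in reduced echelon form. If they are rational, then \eqref{eq:one} is a first-order statement for each $i$ and each $m_i\leq\deg f_i$. Theorems \ref{thm:several} and \ref{thm:L} now give the answer.

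Let $s=1$. By Section \ref{sec:prime}, it suffices to decide whether $\phi=(\chi\circ f)^*$ takes the value $*$ and whether it is semi-affine, for $\chi=\ell_{b,d}$ and for $\chi=\nu_b\bmod(1+\deg f)$. The function $\phi$ is definable in the field $\Q_p$ without parameters, so the first question is decidable. We decide the second for all such functions by recursion on $r$.

First test properties (i)--(iii) of Proposition \ref{prop:key}, encoding the spaces $W(z)$ by their reduced echelon bases. If one of them fails, then $\phi$ is not semi-affine. Otherwise, the proof of Lemma \ref{lem:slices} covers $\Z_p^r$ by finitely many balls, each with a rational direction $w$ of invariance or with a rational center and an $N$ satisfying \eqref{eq:cone}. Any proposed cover of this kind can be verified, so we find one by exhaustive search. It yields finitely many slices. Since slices of semi-affine functions are semi-affine, $\phi$ is semi-affine if and only if all these slices are.
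\end{proof}

\end{document}
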